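\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZN}{\mathbb{Z}/N\mathbb{Z}}
\newcommand{\rs}{\mathbin{\widehat{+}}}

\begin{document}

\title{Cliques in a random model for the Paley graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mrazovi\'c modelled the quadratic character modulo $N$ by a random sign function which is completely multiplicative up to $Q=c\log N\log\log N$, and showed that the resulting sum graph has clique number $(2+o(1))\log N$ with high probability. His argument rests on the Green--Morris count of sets with small sumset. We give a short, self-contained proof which needs neither this count nor any structure theorem for sets of small doubling. It works for all $Q\leq(\log N)^{2-\eta}$, and it includes the theorem of Green and Morris on random Cayley sum graphs as the case $Q=0$.
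\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

In the \emph{Paley sum graph} modulo a prime $N$, two elements of $\ZN$ are adjacent when they add up to a quadratic residue. Its clique number is expected to be at most polylogarithmic in $N$, which is far beyond what can be proved, and so one turns to random models for a prediction.

The simplest model is the \emph{random Cayley sum graph}, in which a uniformly random subset of $\ZN$ takes the place of the residues. Green \cite{green} showed that its clique number is $O(\log N)$ with high probability, and Green and Morris \cite{green-morris} sharpened this to $(2+o(1))\log N$ (throughout, $\log$ means $\log_2$). This prediction fails for some primes. Graham and Ringrose \cite{graham-ringrose} showed that the least nonresidue is infinitely often $\Omega(\log N\log\log\log N)$, and Montgomery \cite{montgomery} obtained $\Omega(\log N\log\log N)$ under the generalized Riemann hypothesis. For such primes, a long initial interval is a clique. To account for this, Mrazovi\'c \cite{mrazovic} proposed the following model.

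\begin{definition}
Let $0\leq Q<N$ be an integer and identify $\ZN$ with $\{0,\dots,N-1\}$. Choose independent uniform signs $f(p)$ for the primes $p\leq Q$ and $f(x)$ for all $x\notin[1,Q]$, and define the remaining values on $[1,Q]$ by complete multiplicativity. We call $f$ a \emph{$Q$-multiplicative random function}. In the graph $\Gamma_f$ on $\ZN$, distinct $x$ and $y$ are adjacent when $f(x+y)=1$.
\end{definition}

The main theorem of \cite{mrazovic} is the case of the next result in which $N$ is prime and $Q=c\log N\log\log N$ for a suitable constant $c<1/2$.

\begin{theorem}\label{T:main}
Fix $\epsilon,\eta>0$, and let $f$ be a $Q$-multiplicative random function with $Q\leq(\log N)^{2-\eta}$. Then, as $N\to\infty$,
$$\mathbb{P}\big((2-\epsilon)\log N\leq\omega(\Gamma_f)\leq(2+\epsilon)\log N\big)=1-o(1).$$
\end{theorem}

The difficulty is in the upper bound. In \cite{mrazovic}, potential cliques are sorted into three types by means of the Pl\"unnecke--Ruzsa inequality and a theorem of Schoen. Two of the types are then handled by the counting theorem of \cite{green-morris}, whose proof uses a regularity lemma, Freiman's theorem, a sum-product estimate and an isoperimetric inequality.

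Later work offers other routes for the models without multiplicative structure. Joos, Larkin and Mattos \cite{jlm} proved by linear algebra that at most $(2^{15}m/k)^kN^{2m/(k-1)}$ sets of size $k$ have exactly $m$ pairwise sums. For $k=(2+\epsilon)\log N$ this is enough when $m/k$ is large, but it leaves out the sets of bounded doubling. Campos, Dahia and Marciano \cite{cdm} (see also Nenadov \cite{nenadov}) treat sets of small doubling by a union bound over small subsets, called fingerprints. They need Freiman's theorem and a delicate version of Freiman's lemma with few translates. Li \cite{li} obtains the constant $2$ for Cayley graphs defined by differences, in a wide class of groups. He combines a projection inequality with torsion estimates, a construction of small host sets and an approximation theorem for difference counts.

Our proof takes the idea of fingerprints from \cite{cdm} and the projection inequality from \cite{li,jlm}, and proves what it needs of both. The simplification has two sources. First, we choose the fingerprint $B$ so that $B+B-B$ covers nearly all of the clique. This lets us count fingerprints directly, as solutions of real linear systems, with no host progression and no torsion estimate. Second, we regard the pairs with sum in $[1,Q]$ as missing edges. One minimization then disposes of these pairs and of the unpopular sums together, and the division into three types disappears. Apart from textbook linear algebra and probability, we use only Parseval's identity and the divisor bound.

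Section~\ref{S:upper} contains the upper bound and Section~\ref{S:lower} the lower bound. For completeness, the last section derives the second theorem of \cite{mrazovic}, which exhibits the Graham--Ringrose phenomenon in the model.

\begin{theorem}\label{T:primes}
Fix $\epsilon>0$ and $0<c\leq1/2$. Sample the graphs $\Gamma_f$ independently for all large primes $N$, with $Q=\lfloor c\log N\log\log N\rfloor$. Almost surely, $\omega(\Gamma_f)\geq Q/2$ for infinitely many $N$, while $|\omega(\Gamma_f)-2\log N|\leq\epsilon\log N$ for all $N$ in a set of relative density $1$ in the primes.
\end{theorem}

\section{Notation}\label{S:notation}

We may assume that $\epsilon,\eta\leq1$ and that $N$ is large in terms of both. All $o(1)$ terms tend to zero as $N\to\infty$, at a rate depending only on $\epsilon$ and $\eta$. We write $I=[1,Q]\subset\ZN$. A \emph{pair} in a set $A$ is a two-element subset of $A$, and $A\rs A$ is the set of sums of these pairs. Put
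$$m(A)=|(A\rs A)\setminus I|,$$
so that $A$ is a clique of $\Gamma_f$ with probability at most $2^{-m(A)}$.

Let $A\subset\ZN$ be nonempty. A function $\phi\colon A\to\mathbb{R}$ is a (Freiman) \emph{$h$-homomorphism} if, for $a_1,\dots,a_h\in A$, the value of $\phi(a_1)+\dots+\phi(a_h)$ depends only on $a_1+\dots+a_h\in\ZN$. These functions form a real vector space, whose dimension we denote by $r_h(A)$. The space contains the constants, so $r_h(A)\geq1$.

The Fourier transform of $g\colon\ZN\to\mathbb{R}$ is $\widehat g(\xi)=\sum_xg(x)e^{-2\pi ix\xi/N}$, for $\xi\in\ZN$.

\section{Proof of the upper bound}\label{S:upper}

In this section we set
$$k=\lceil(2+\epsilon)\log N\rceil\qquad\text{and}\qquad L=k^{\eta/12},$$
so that $Q\leq k^2/L^{12}$ and $L^{12}\leq k$. We must show that $\Gamma_f$ is unlikely to have a clique of size $k$. Call a set $B\subset\ZN$ with $1\leq|B|\leq k$ a \emph{fingerprint} if
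\begin{equation}\label{E:fingerprint}
r_6(B)\leq\frac{(2+\epsilon/2)\,m(B)}{k}\qquad\text{and}\qquad|B|\leq\frac{6\,m(B)}{L}.
\end{equation}
Since $r_6(B)\geq1$, the first condition forces $m(B)\geq k/3$. There will be few enough fingerprints for a union bound, and the following proposition finds one inside a potential clique.

\begin{proposition}[Fingerprints]\label{P:fingerprint}
Let $A\subset\ZN$ have size $k$, and suppose that at most $2k^2/L^3$ pairs in $A$ have their sum in $I$. Then $A$ contains a fingerprint.
\end{proposition}

Two lemmas go into the proof. The first is the analogue for sums of an inequality of Li \cite[Lemmas 2.4 and 2.7]{li}. The case $S=A\rs A$ appears, in a slightly sharper form, in \cite[Lemma 2.2]{jlm}.

\begin{lemma}\label{L:bessel}
Let $A,S\subset\ZN$ with $A$ nonempty. Suppose that for each $a\in A$ there are at most $\Delta$ elements $b\in A$ with $a+b\notin S$. Then
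$$|S|\geq(|A|/2-\Delta)\,r_2(A).$$
\end{lemma}

\begin{proof}
We may assume that $S\subset A+A$. For $s\in S$ let $A_s=A\cap(s-A)$, and consider the unit vector $u_s=|A_s|^{-1/2}1_{A_s}\in\mathbb{R}^A$. Let $\phi$ be a $2$-homomorphism with $\sum_a\phi(a)^2=1$. Then $\phi(a)+\phi(s-a)$ has the same value $\sigma_s$ for all $a\in A_s$. Summing over $A_s$ gives $2\langle\phi,u_s\rangle=|A_s|^{1/2}\sigma_s$, and so
$$4\sum_{s\in S}\langle\phi,u_s\rangle^2=\sum_{s\in S}|A_s|\sigma_s^2=\sum_{\substack{a,b\in A\\ a+b\in S}}(\phi(a)+\phi(b))^2\geq2|A|-4\Delta.$$
Indeed, the sum over all $(a,b)\in A^2$ is $2|A|+2(\sum_a\phi(a))^2$, and the omitted terms, each at most $2\phi(a)^2+2\phi(b)^2$, total at most $4\Delta$. Now add up these inequalities as $\phi$ runs over an orthonormal basis of the $2$-homomorphisms. By Bessel's inequality, each $s$ contributes at most $4$ to the left-hand side.
\end{proof}

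The second lemma transfers a dimension bound to a subset. The use of relations of order $6$ in a small random subset goes back to Green \cite{green}.

\begin{lemma}\label{L:extension}
If $\emptyset\neq B\subset A\subset B+B-B$, then $r_6(B)\leq r_2(A)$.
\end{lemma}

\begin{proof}
A $6$-homomorphism $\phi$ on $B$ is also a $3$-homomorphism, so the rule
$$b_1+b_2-b_3\mapsto\phi(b_1)+\phi(b_2)-\phi(b_3)$$
gives a well-defined extension of $\phi$ to $A$. A relation $a_1+a_2=a_3+a_4$ in $A$ rearranges to an equality between two sums of six elements of $B$, so the extension is a $2$-homomorphism. The extension map is linear and injective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fingerprint}]
If $|A\rs A|\geq k^2/L^6$, then $A$ itself is a fingerprint. Indeed, $Q\leq k^2/L^{12}$ gives $m(A)=(1-o(1))|A\rs A|\geq kL$, and the two lemmas, with $\Delta=1$ and $B=A$, give $|A\rs A|\geq(k/2-1)\,r_6(A)$.

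Suppose then that $|A\rs A|<k^2/L^6$. Choose $A'\subset A$ and $S\subset(A\rs A)\setminus I$ so as to minimize
$$\#\{\text{pairs in $A'$ with sum outside $S$}\}+L^3|S|+\frac kL|A\setminus A'|.$$
For $A'=A$ and $S=(A\rs A)\setminus I$ this quantity is at most $3k^2/L^3$, so the minimizer has $|A\setminus A'|\leq3k/L^2$. Deleting one element of $S$, or one element of $A'$, cannot decrease the quantity. Hence
\begin{enumerate}
\item each $s\in S$ is the sum of at least $L^3$ pairs in $A'$, which are necessarily disjoint;
\item each $a\in A'$ lies in at most $k/L$ pairs in $A'$ with sum outside $S$.
\end{enumerate}
By (2), Lemma~\ref{L:bessel} applies to $A'$ with $\Delta=k/L+1$ and gives
\begin{equation}\label{E:S}
|S|\geq(1/2-o(1))\,k\,r_2(A').
\end{equation}

As in \cite{cdm}, we now sample. Form $B$ by keeping each element of $A'$ independently with probability $1/L$. By (1), a given $s\in S$ lies outside $B\rs B$ with probability at most $(1-L^{-2})^{L^3}\leq e^{-L}$. By (2), a given $a\in A'$ lies outside $S-B$ with probability at most $(1-1/L)^{k/2}\leq e^{-L}$. By Markov's inequality, $|B|>2k/L$ with probability at most $1/2$. As $(k^2+k)e^{-L}<1/2$, some $B\subset A'$ satisfies
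$$|B|\leq2k/L,\qquad S\subset B\rs B,\qquad A'\subset S-B\subset B+B-B.$$
Since $S$ avoids $I$, we have $m(B)\geq|S|$, and Lemma~\ref{L:extension} gives $r_6(B)\leq r_2(A')$. Thus \eqref{E:S} yields the first condition in \eqref{E:fingerprint}. The second follows from $m(B)\geq k/3$.
\end{proof}

To count fingerprints we describe a set by a basis of its additive relations, following Konyagin and Lev \cite{konyagin-lev} and Green \cite{green}. Recording the multiple of $N$ in each relation allows us to work over $\mathbb{R}$.

\begin{lemma}\label{L:count}
There are at most $(11n^{12})^nN^r$ sets $B\subset\ZN$ with $|B|=n\geq1$ and $r_6(B)\leq r$.
\end{lemma}

\begin{proof}
List the elements of $B$ as a vector $b\in\{0,\dots,N-1\}^n$. Among the $11n^{12}$ equations
$$x_{i_1}+\dots+x_{i_6}-x_{i_7}-\dots-x_{i_{12}}=wN,\qquad w\in\{-5,\dots,5\},$$
consider those which $b$ satisfies. They record every congruence modulo $N$ between two sums of six elements of $B$. Their real solution set $V$ is therefore a translate of the space of $6$-homomorphisms, and has dimension at most $r$. Some $n$ of the equations (repetitions allowed) already define $V$, so there are at most $(11n^{12})^n$ possibilities for $V$. Finally, a point of $V$ is determined by a suitable set of $\dim V$ coordinates, so $V$ contains at most $N^r$ possible vectors $b$.
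\end{proof}

It remains to check that cliques satisfy the hypothesis of Proposition~\ref{P:fingerprint}. Only here does multiplicativity enter. The moment calculation is that of \cite{mrazovic}, with a higher moment in place of the fourth.

\begin{proposition}\label{P:interval}
With probability $1-o(1)$, every clique of size $k$ in $\Gamma_f$ contains at most $2k^2/L^3$ pairs with sum in $I$.
\end{proposition}

\begin{proof}
Let $g=f1_I$, $T=k/L^3$ and $j=\lceil4/\eta\rceil$, so that $Q^j\leq(T^2/L^6)^j\leq T^{2j}/k^2$. For $n_1,\dots,n_{2j}\in I$, the expectation of $f(n_1)\cdots f(n_{2j})$ is $1$ if the integer $n_1\cdots n_{2j}$ is a square, and $0$ otherwise. There are at most $Q^j$ possible squares. By the divisor bound (an integer $n$ has $O_\delta(n^\delta)$ divisors for every $\delta>0$), each arises from at most $k^{o(1)}$ tuples. Expanding the power, we get
$$\mathbb{E}|\widehat g(\xi)|^{2j}\leq Q^jk^{o(1)}\leq T^{2j}k^{-2+o(1)}$$
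for every $\xi$. By Markov's inequality, $\frac1N\sum_\xi|\widehat g(\xi)|^{2j}\leq T^{2j}/k$ with probability $1-o(1)$.

Assume that this holds, and let $|A|=k$. We have $|\widehat g|\leq T+T^{1-2j}|\widehat g|^{2j}$ and $|\widehat{1_A}|\leq k$ pointwise, so Fourier inversion and Parseval's identity give
$$\sum_{a,b\in A}g(a+b)\leq\frac1N\sum_\xi|\widehat g(\xi)|\,|\widehat{1_A}(\xi)|^2\leq Tk+T^{1-2j}\cdot\frac{T^{2j}}{k}\cdot k^2=2Tk.$$
If $A$ is a clique in which $P$ pairs have their sum in $I$, then the left-hand side is at least $2P-k$. Hence $P\leq Tk+k/2\leq2k^2/L^3$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{T:main}]
By Propositions~\ref{P:fingerprint} and \ref{P:interval}, with probability $1-o(1)$ every clique of size $k$ contains a fingerprint, which is then a clique as well. For $m\geq k/3$, Lemma~\ref{L:count} and \eqref{E:fingerprint} show that the number of fingerprints $B$ with $m(B)=m$ is at most
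$$k\,(11k^{12})^{6m/L}N^{(2+\epsilon/2)m/k}\leq2^{\left(\frac{2+\epsilon/2}{2+\epsilon}+o(1)\right)m}\leq2^{(1-\epsilon/7)m}.$$
Each of them is a clique with probability at most $2^{-m}$. The probability that some fingerprint is a clique is therefore at most $\sum_{m\geq k/3}2^{-\epsilon m/7}=o(1)$.
\end{proof}

\section{Proof of the lower bound}\label{S:lower}

Here we use the second moment method, as in \cite{mrazovic,cdm}. The idea of exploring the components of the graph of shared sums comes from \cite{mrazovic}, where it is credited to Eberhard. We carry it out as a sum over forests, which treats small and large overlaps alike.

Let now $k=\lceil(2-\epsilon)\log N\rceil$. For $x\in(\ZN)^k$ put $\Sigma(x)=\{x_i+x_j\colon i<j\}$, and let $\mathcal U$ consist of those $x$ for which these $\binom k2$ sums are distinct and lie outside $I$. Such an $x$ has distinct coordinates. When $x$ is chosen uniformly, each of the sums, and each difference of two of them, is uniform on $\ZN$. Therefore
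$$|\mathcal U|\geq\left(1-\frac{k^4+k^2Q}{N}\right)N^k=(1-o(1))N^k.$$
Let $Z$ count the $x\in\mathcal U$ such that $f=1$ on $\Sigma(x)$. If $Z>0$, then $\Gamma_f$ has a clique of size $k$. The values of $f$ outside $I$ are independent, so
\begin{equation}\label{E:second}
\frac{\mathbb{E}Z^2}{(\mathbb{E}Z)^2}=\frac1{|\mathcal U|^2}\sum_{x,y\in\mathcal U}2^{|\Sigma(x)\cap\Sigma(y)|}.
\end{equation}

Fix $x\in\mathcal U$. For $y\in\mathcal U$, let $H_y$ be the graph on $\{1,\dots,k\}$ in which $ij$ is an edge when $y_i+y_j\in\Sigma(x)$. Choose a spanning tree in each component of $H_y$, and let $s$ be the number of edges in the resulting forest. A component on $v$ vertices has at most $\binom v2\leq(v-1)k/2$ edges, whence $|\Sigma(x)\cap\Sigma(y)|\leq sk/2$.

There are at most $k^{2s}$ forests with $s$ edges. Each arises from at most $N^{k-s}k^{2s}$ vectors $y$, because $y$ is determined by one coordinate in each of the $k-s$ trees and one element of $\Sigma(x)$ for each edge. Since $k^42^{k/2}/N=N^{-\epsilon/2+o(1)}$, it follows that
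$$\sum_{y\in\mathcal U}2^{|\Sigma(x)\cap\Sigma(y)|}\leq N^k\sum_{s\geq0}\left(\frac{k^42^{k/2}}{N}\right)^s=(1+o(1))N^k.$$
So \eqref{E:second} is $1+o(1)$, and $\mathbb{P}(Z>0)\geq(\mathbb{E}Z)^2/\mathbb{E}Z^2=1-o(1)$. This completes the proof of Theorem~\ref{T:main}.

\section{Proof of Theorem~\ref{T:primes}}\label{S:primes}

We argue as in \cite{mrazovic}. By the prime number theorem, the number of primes in $I$ is $(c/\ln2+o(1))\log N$, which is at most $\log N$ for large $N$. Thus $f=1$ on all of $I$ with probability at least $1/N$, and in that case $\{1,\dots,\lceil Q/2\rceil\}$ is a clique. The reciprocals of the primes have a divergent sum, so the second Borel--Cantelli lemma gives the first assertion.

For the second, let $X_N$ be the indicator of the event $|\omega(\Gamma_f)-2\log N|>\epsilon\log N$. These variables are independent and bounded, and $\mathbb{E}X_N\to0$ by Theorem~\ref{T:main}. By the strong law of large numbers, their average over the primes $N\leq M$ tends to $0$ almost surely as $M\to\infty$. \qed

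\end{document}
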